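\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.8cm,vmargin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\half}{\tfrac12}
\newcommand{\ql}{\underline{q}}
\newcommand{\qh}{\bar{q}}

\title{\bfseries The Gatekeeper Effect at Every Signal Quality:\\ A Complete Classification of When Pre-Screening Helps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gatekeeper that screens applicants before a costly test also changes who applies. \citet{Koren} determined its effect on the correctness of hiring when its signal is nearly perfect or nearly uninformative. We treat the whole range of signal qualities. With no added assumption on the candidate's information, we find exactly which divisions of this range into helpful, neutral and harmful qualities can occur.

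If the cost of the test is at least an explicit level, a single cutoff separates harmful from helpful gatekeepers, and we give its exact range. Below that level, the effect can change sign any number of times, and one explicit inequality decides whether a given pattern of signs is possible. We also give the exact range of the effect given the firm's current hiring rates, and show that an increasing hazard rate permits at most two reversals.

Finally, we settle Koren's conjecture that a strategic gatekeeper should screen either always or never. It is false for smooth signal distributions, even with polynomial densities. It is true when the candidate's log-likelihood ratio has a log-concave density.
\end{abstract}
\newpage

A firm that is offered an automated screening tool has to decide whether the tool is accurate enough to use. The decision would be simple if the pool of applicants were fixed. But a candidate who is turned away early does not bear the cost of interviews and tests. An accurate screen therefore insures doubtful candidates, and more of them apply. The firm gets a better filter and a worse pool.

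\citet{Koren} modeled this trade-off with a \emph{gatekeeper} whose binary signal is right with probability $q$. He measured performance by \emph{correctness}, the probability that the final hiring decision is right. His main result, Theorem~2 of that paper, concerns the two ends of the range of $q$. A gatekeeper with $q$ close to $1$ always raises correctness. A gatekeeper with $q$ close to $\half$ lowers it if good hires outnumber bad ones without screening, and raises it if bad hires outnumber good ones. The theorem does not locate its thresholds or say what happens between them. In particular, it leaves open whether a gatekeeper that is more accurate than a helpful one must also be helpful.

We answer these questions in the same model. Our main result, Theorem~\ref{thm:main}, lists all the ways in which the sign of the gatekeeper's effect can depend on $q$. Let $\gamma$ be the cost of the test, $\varphi$ the probability that a poorly fitting candidate passes it, and $\alpha$ her value for the job. A single cutoff exists for every information structure if and only if
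\[
\gamma\ \ge\ \frac{\varphi(1+\alpha)}{1+\varphi}.
\]
When the test is cheaper, helpful and harmful qualities can alternate, and we give a necessary and sufficient condition for any prescribed pattern, finite or infinite. The exact relation between Koren's upper and lower thresholds is a special case.

Two further results apply when the firm knows more. If it knows its present rates of good and bad hires, Theorem~\ref{thm:bounds} gives the exact interval of possible effects of each gatekeeper. If it knows that the candidate's log-likelihood ratio has an increasing hazard rate, as with Gaussian signals, Theorem~\ref{thm:regular} shows that the qualities that fail to help form an interval. The same analysis settles the conjecture in Koren's concluding section about gatekeepers that waive screening at random (Theorem~\ref{thm:strategic}).

\medskip
\noindent\textbf{Organization:} Section~\ref{sec:rel} reviews earlier work. Section~\ref{sec:model} contains the model and the classification. Section~\ref{sec:more} adds information about the candidate, and Section~\ref{sec:strategic} treats the strategic gatekeeper. Section~\ref{sec:example} gives two examples, and Section~\ref{sec:conc} concludes.

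\section{Related work}\label{sec:rel}

The model is due to \citet{Koren}, as is the observation that a better gatekeeper weakens self-selection.\footnote{Numbered statements of that paper refer to its arXiv version.} Besides the theorem described above, his Proposition~1 writes the comparison at a fixed $q$ as an inequality in the candidate's signal distributions. We determine which solution sets this inequality can have. \citet{Horowitz} continue the study of gatekeepers in a different direction, that of training a classifier whose applicants self-select.

It is known from other models that better information can hurt an evaluator. \citet{Alonso} shows that a firm may prefer noisier interviews because of their effect on applications. In \citet{Feng}, a more precise internal signal attracts weaker managers, so that firm value can first fall and then rise with precision. This is close in spirit to our Theorem~\ref{thm:regular}. \citet{Adda} study how evaluation noise affects participation in grant competitions. \citet{Si} find that at high precision, further precision reduces accuracy by inducing more signaling. \citet{Lagziel} show that stricter screening can lower the quality of those selected even without strategic behavior. Our contribution is an exact description of the reversals that are possible in the gatekeeper model.

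Several of our tools are standard. We identify signals with the beliefs they induce, as in \citet{Smith}, and treat an information structure as a distribution of posteriors with a given mean, as in \citet{Kamenica}. One of our constructions keeps correctness constant over a range of qualities. It is an analogue of the distributions that keep a seller indifferent among prices in \citet{Roesler}. The smoothing in Lemma~\ref{lem:smooth} uses the operator of \citet{Durrmeyer}.

\section{The Model}\label{sec:model}

A candidate's fit is $\omega\in\{H,L\}$, with prior $\mu=\Pr(H)\in(0,1)$. She is hired if she applies, is approved by the gatekeeper, and passes a test. She passes the test with probability $1$ in state $H$ and $\varphi\in(0,1)$ in state $L$. The job is worth $1$ to her in state $H$ and $\alpha>0$ in state $L$. She pays $\gamma\in(\alpha\varphi,1)$ if she takes the test, and gets zero if she does not take it. All signals and the test result are independent given $\omega$.

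Before applying, she observes a private signal. We identify it with her \emph{subjective quality} $p\in(0,1)$, defined so that $p/(1-p)$ is the likelihood ratio of the signal. Let $F_\omega$ be the distribution of $p$ in state $\omega$, and let $\Lambda=(F_H+F_L)/2$. Then $\dd F_H=2p\dd\Lambda$ and $\dd F_L=2(1-p)\dd\Lambda$. An \emph{information structure} is thus a distribution $\Lambda$ on $(0,1)$ with mean $\half$.

We call a structure \emph{admissible} if it has no atoms and has full support. This is Koren's setting of continuous, unbounded signals with a strictly monotone likelihood ratio. Structures with atoms appear only as intermediate steps, and in them an indifferent candidate applies.

We use the constants
\[
c=\frac{\gamma-\alpha\varphi}{1-\gamma},\quad
t=c\,\frac{1-\mu}{\mu},\quad
\beta=\frac{\varphi}{c},\quad
m=\mu+(1-\mu)\varphi,\quad
\pi=\frac{(1-\mu)\varphi}{m}.
\]
Testing an $L$ candidate costs her $c$ times what testing an $H$ candidate gains her. For correctness the corresponding ratio is $\varphi$. So $\beta>1$ means that the candidate is more eager to be tested than correctness warrants. Note that $\beta\le1$ is equivalent to $\gamma\ge\varphi(1+\alpha)/(1+\varphi)$. The number $m$ is the probability that the candidate would pass the test, and $\pi$ is the probability of $L$ given that event.

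If the gatekeeper approves with probability $a_\omega$ in state $\omega$, the candidate applies exactly when
\begin{equation}\label{eq:apply}
\frac{p}{1-p}\ \ge\ t\,\frac{a_L}{a_H}.
\end{equation}
A \emph{mechanical gatekeeper} of quality $q\in[\half,1]$ has $(a_H,a_L)=(q,1-q)$. Let $x(q)$ be the resulting threshold for $p$. Correctness is then
\[
\theta(q)=1-\mu+\mu q\,\bigl(1-F_H(x(q))\bigr)-(1-\mu)\varphi(1-q)\bigl(1-F_L(x(q))\bigr).
\]
Without a gatekeeper, $a_H=a_L=1$ and the threshold is $\hat x=x(\half)$. The probabilities of a good and of a bad hire are
\[
A_H=\mu\bigl(1-F_H(\hat x)\bigr),\qquad A_L=(1-\mu)\varphi\bigl(1-F_L(\hat x)\bigr),
\]
and correctness is $\hat\theta=1-\mu+A_H-A_L$. We study the normalized effect
\[
\Delta(q)=\frac{\theta(q)-\hat\theta}{m}.
\]
Koren's theorem says that $\Delta>0$ near $1$, and that $\Delta$ has the sign of $A_L-A_H$ near $\half$ when this difference is nonzero.

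\subsection{Analysis and Results}

We label each candidate by the lowest gatekeeper quality at which she applies. By \eqref{eq:apply}, this \emph{entry quality} is
\[
e=\frac{t(1-p)}{p+t(1-p)}\in(0,1).
\]
Let $G$ be the distribution function of $e$, conditional on the event that the candidate would pass the test. Define
\[
y(e)=\frac{\beta e}{\beta e+1-e},\qquad
w(e)=y(e)-e=\frac{(\beta-1)e(1-e)}{\beta e+1-e},
\]
and, for $q\in[0,1]$,
\[
V(q)=\int_{(0,q]}\bigl(q-y(e)\bigr)\dd G(e).
\]
The function $y$ increases strictly from $0$ to $1$. On $(0,1)$, the function $w$ has the sign of $\beta-1$.

\begin{lemma}\label{lem:rep}
Information structures correspond one-to-one to distributions $G$ on $(0,1)$ with $\int y\dd G=\pi$, and $\Delta(q)=V(q)-2V(\half)$. A structure is admissible exactly when $G$ is continuous and strictly increasing. In that case $\Delta$ is continuous, $\Delta(1)>0$, and
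\begin{align}
\dd\Delta&=G\dd q-w\dd G,\label{eq:ode}\\
\Delta(b)-\Delta(a)&=(b-a)G(a)+\int_a^b\bigl(b-y(e)\bigr)\dd G(e) &&(\half\le a<b\le1),\label{eq:incr}\\
V(q)&>(q-\pi)G(q) &&(0<q<1).\label{eq:bayes}
\end{align}
\end{lemma}

\begin{proof}
Regard $F_H$ and $F_L$ as measures over $e$. Then $m\dd G=\mu\dd F_H+(1-\mu)\varphi\dd F_L$, and the ratio of the second term to the first is $\beta e/(1-e)$. Hence
\begin{equation}\label{eq:split}
\mu\dd F_H=m(1-y)\dd G,\qquad (1-\mu)\varphi\dd F_L=m\,y\dd G.
\end{equation}
Integrating gives $\int y\dd G=\pi$. Conversely, for any such $G$, \eqref{eq:split} defines probability measures with the required likelihood ratio. The correspondence preserves full support and the absence of atoms.

By \eqref{eq:split}, $\theta(q)=1-\mu+mV(q)$ and $\hat\theta=1-\mu+2mV(\half)$. Writing $V(q)=qG(q)-\int_0^q y\dd G$ gives continuity, \eqref{eq:ode} and \eqref{eq:incr}. It also gives \eqref{eq:bayes}, since the mean of $y$ over $(0,q)$ is less than its overall mean $\pi$. Finally,
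$\Delta(1)=\int_0^{1/2}y\dd G+\int_{1/2}^1(1-y)\dd G>0$.
\end{proof}

The two terms in \eqref{eq:ode} are the two effects of accuracy. Existing applicants are sorted better, and new applicants enter. The next lemma lets us use finitely supported structures in examples.

\begin{lemma}\label{lem:smooth}
For every information structure there are admissible structures $(F^n_H,F^n_L)$ with polynomial densities such that $F^n_\omega(x)\to F_\omega(x)$ whenever $x$ is not an atom.
\end{lemma}

\begin{proof}
Draw $p\sim\Lambda$, then $j\sim\mathrm{Binomial}(n,p)$, then $p_n\sim\mathrm{Beta}(j+1,n-j+1)$. The law $\Lambda_n$ of $p_n$ has a polynomial density that is positive on $(0,1)$. Its mean is $(n/2+1)/(n+2)=\half$. Since $p_n-p\to0$ in probability, $\Lambda_n\to\Lambda$ weakly. The same holds after multiplying by $2p$ or $2(1-p)$.
\end{proof}

\begin{definition}
A \emph{pattern} is a pair $(P,N)$ of disjoint, relatively open subsets of $[\half,1]$ with $1\in P$. Given $(\mu,\varphi,\alpha,\gamma)$, it is \emph{attainable} if some admissible structure has $\{\Delta>0\}=P$ and $\{\Delta<0\}=N$. Its \emph{thresholds} are
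\[
\ql=\min\bigl([\half,1]\setminus N\bigr),\qquad \qh=\min\{q\ge\half:(q,1]\subseteq P\}.
\]
\end{definition}

Every admissible structure has a pattern, by Lemma~\ref{lem:rep}. The thresholds satisfy $\half\le\ql\le\qh<1$. They are the best constants such that all gatekeepers below $\ql$ harm and all gatekeepers above $\qh$ help. A threshold that exceeds $\half$ lies in neither $P$ nor $N$.

When $\beta>1$, we attach to a pattern the number
\[
M=\exp\left(\int_{[\ql,\qh]\setminus P}\frac{\mathrm{d}q}{w(q)}\right)\ \prod_{(a,b)}\left(1+\frac{b-a}{w(b)}\right),
\]
where the product is over the connected components $(a,b)$ of $P\cap(\ql,\qh)$. Since $1+u\le\exp(u)$,
\begin{equation}\label{eq:Mbound}
1\le M\le\exp\Bigl((\qh-\ql)\max_{[\ql,\qh]}1/w\Bigr).
\end{equation}

\begin{theorem}\label{thm:main}
Fix $(\mu,\varphi,\alpha,\gamma)$.
\begin{enumerate}
\item Suppose $\beta\le1$. Then $\theta$ is strictly increasing for every admissible structure. A pattern is attainable if and only if $N=[\half,q^*)$ and $P=(q^*,1]$, where
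\[
\max\{\half,\ 1-\pi/\beta\}<q^*<1.
\]
\item Suppose $\beta>1$. A pattern is attainable if and only if
\begin{equation}\label{eq:main}
(\qh-\pi)\,M\ <\ 2\ql-1.
\end{equation}
\end{enumerate}
\end{theorem}

When $\beta\le1$, marginal applicants never lower correctness, so accuracy is always valuable. When $\beta>1$ they do lower it, and enough of them can cancel the gain from better sorting. But every entrant enlarges the pool that benefits from the next gain in accuracy. To keep canceling these gains, the pool must grow multiplicatively, and $M$ is the least growth that the pattern requires. The prior limits the supply of poor candidates, and \eqref{eq:main} says that the supply is large enough.

\begin{proof}[Proof of part 1]
Here $w\le0$, so $\Delta$ is strictly increasing by \eqref{eq:ode}. Let $\hat y=y(\half)=\beta/(1+\beta)\le\half$. Since $y<\half$ on $(0,\half)$, we have $\Delta(\half)=-V(\half)<0<\Delta(1)$. So $\Delta$ has a unique zero $q^*\in(\half,1)$. For $q>\half$, write
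\begin{equation}\label{eq:linear}
\Delta(q)=\int_0^{1/2}(q-1+y)\dd G+\int_{1/2}^q(q-y)\dd G .
\end{equation}
Extend the integrand by zero to $(q,1)$, and compare it with $q-1+y/\beta$. On $(0,\half]$ it is no larger, because $\beta\le1$. On $(\half,1)$ it is strictly smaller, because there $y/\beta>1-y$ and $y/\beta>\half$. Therefore $\Delta(q)<q-1+\pi/\beta$, and $q^*>1-\pi/\beta$.

Conversely, fix $q$ in the stated range. Admissible distributions $G$ form a convex set, and $\Delta(q)$ is linear in $G$. It suffices to find one with $\Delta(q)<0$ and one with $\Delta(q)>0$. By Lemma~\ref{lem:smooth}, we may use distributions with two atoms, neither at $\half$ nor at $q$. Let their $y$-values be $y_1<\pi<y_2$, with weights chosen to give mean $\pi$. We apply \eqref{eq:linear} in three limits.
\begin{itemize}
\item As $y_1\downarrow0$ and $y_2\uparrow1$, $\Delta(q)\to-(1-q)(1-\pi)<0$.
\item If $\pi\le\hat y$, let $y_1\downarrow0$ and $y_2\downarrow\hat y$. Then $\Delta(q)\to q-1+\pi/\beta>0$.
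\item If $\pi>\hat y$, let $y_1\downarrow\hat y$ and $y_2\uparrow1$. Then $\Delta(q)\to(q-\hat y)(1-\pi)/(1-\hat y)>0$.
\end{itemize}
Both signs occur, so $q$ is the cutoff of some admissible structure.
\end{proof}

\begin{proof}[Proof of part 2, necessity]
Take an admissible structure and its pattern. Suppose first that $\ql=\half$. Then $V(\half)=-\Delta(\half)\le0$. Either $\qh=\half$ or $V(\qh)=2V(\half)$, so $V(\qh)\le0$. Now \eqref{eq:bayes} gives $\qh<\pi$, which is \eqref{eq:main}.

Suppose next that $\ql>\half$, so that $\Delta(\ql)=\Delta(\qh)=0$. We claim that
\begin{equation}\label{eq:growth}
G(\qh)\ge M\,G(\ql).
\end{equation}
For any two zeros $a<b$ of $\Delta$, \eqref{eq:incr} and the monotonicity of $y$ give
\[
(b-a)G(a)=\int_a^b(y-b)\dd G\le w(b)\bigl(G(b)-G(a)\bigr),
\]
that is,
\begin{equation}\label{eq:twozeros}
\frac{G(b)}{G(a)}\ge1+\frac{b-a}{w(b)}.
\end{equation}
To control growth outside $P$, put $T=G+\Delta/w$ on $[\ql,\qh]$. By \eqref{eq:ode}, the terms in $\dd G$ cancel, leaving $\dd T=(G/w-w'\Delta/w^2)\dd q$. Thus $T$ is continuously differentiable. Since $y'=1+w'$,
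\[
T'=\frac{T}{w}-\frac{y'}{w^2}\,\Delta .
\]
In particular, $T'\ge T/w$ outside $P$. Also, $T$ is positive. Outside $N$ we have $T\ge G>0$. On a component of $N$, $T$ starts from a positive value and satisfies $T'\ge T/w$.

Now integrate $(\log T)'$ over $[\ql,\qh]$. Outside $P$ the integrand is at least $1/w$. Because $T=G$ at the zeros of $\Delta$, a component $(a,b)$ of $P\cap(\ql,\qh)$ contributes $\log(G(b)/G(a))$. Applying \eqref{eq:twozeros} to each component proves \eqref{eq:growth}.

If $\qh\le\pi$, then \eqref{eq:main} is immediate, so let $\qh>\pi$. Since $w>0$, \eqref{eq:ode} gives $V(\half)=\Delta(\ql)-\Delta(\half)\le(\ql-\half)G(\ql)$. Together with \eqref{eq:growth} and \eqref{eq:bayes}, this yields
\begin{equation}\label{eq:chain}
(\qh-\pi)M\,G(\ql)\le(\qh-\pi)G(\qh)<V(\qh)=2V(\half)\le(2\ql-1)G(\ql).
\end{equation}
Dividing by $G(\ql)$ gives \eqref{eq:main}.
\end{proof}

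For the converse we use an elementary fact. On an interval $J\subseteq(0,1)$, there is a positive density with any prescribed positive mass and any prescribed mean of $y$ in the interior of $y(J)$. To obtain it, mix two positive densities that are concentrated near the two ends of $J$.

\begin{proof}[Proof of part 2, sufficiency]
Let $(P,N)$ satisfy \eqref{eq:main}. Rescaling $G$ does not change the signs of $\Delta=V-2V(\half)$. So it suffices to construct a finite measure on $(0,1)$ with a positive density, the prescribed signs, and $\int(\pi-y)\dd G=0$.

Call a pair $(G,D)$ of Lipschitz functions on $[\half,\qh]$ \emph{consistent} if $D'=G-wG'$ almost everywhere. Consistent pairs form a linear space. Integration by parts shows that they satisfy \eqref{eq:incr} with $D$ in place of $\Delta$. We first find a consistent pair in which $G>0$, $G'>0$ almost everywhere, $D$ has the prescribed signs, and
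\begin{equation}\label{eq:ends}
0<\frac12+\frac{D(\half)}{G(\half)}<y(\half),\qquad
(\qh-\pi)G(\qh)<D(\qh)-2D(\half).
\end{equation}

\emph{Step 1: nearly minimal growth.} Select finitely many components of $P\cap(\ql,\qh)$ and a small $\delta>0$. Define $G_0$ continuously from left to right as follows. On $[\half,\ql]$, let $G_0=1$. On a selected component $(a,b)$, keep $G_0$ constant up to $b-\delta$, and then let it rise linearly by the amount
\[
\frac{(b-a)\,G_0(a)}{\delta^{-1}\int_{b-\delta}^b y(e)\dd e-b}.
\]
Elsewhere, let $G_0'=G_0/w$. Let $D_0$ be the function consistent with $G_0$ that has $D_0(\half)=\half-\ql$.

On $[\half,\ql]$ we have $D_0(q)=q-\ql$. By \eqref{eq:incr}, $D_0$ has no net change across a selected component. So $D_0=0$ on $[\ql,\qh]$ outside these components. Within a selected component, $D_0$ increases up to $b-\delta$. It then decreases if $\delta$ is small, because $G_0'$ is of order $1/\delta$ while $G_0$ stays bounded. Hence $D_0\ge0$ on $P$, $D_0\le0$ on $N$, and $D_0=0$ elsewhere.

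As $\delta\to0$, the growth factor of $G_0$ over a selected component tends to $1+(b-a)/w(b)$. The total length of the unselected components can be made arbitrarily small, and $1/w$ is bounded on $[\half,\qh]$. So $G_0(\qh)$ can be made arbitrarily close to $M$. Since $D_0(\qh)-2D_0(\half)=2\ql-1$, condition \eqref{eq:main} lets us satisfy the second part of \eqref{eq:ends}. The first part holds because $0<1-\ql\le\half<y(\half)$.

\emph{Step 2: exact signs.} Write $I=[\half,1]$ and let
\[
\zeta(q)=\operatorname{dist}(q,I\setminus P)-\operatorname{dist}(q,I\setminus N),
\]
with $\zeta=1$ if $P=I$. This Lipschitz function has exactly the prescribed signs. Solving the linear equation $G_1-wG_1'=\zeta'$ with $G_1(\half)=0$ gives a consistent pair $(G_1,\zeta)$. The pair $(E,0)$ is also consistent, where $E(q)=\exp\int_{1/2}^q\mathrm{d}e/w(e)$. Put
\[
G=G_0+\eta E+\varepsilon G_1,\qquad D=D_0+\varepsilon\zeta .
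\]
Choose $\eta>0$ small, and then $\varepsilon>0$ small relative to $\eta$. Then $G>0$, $G'>0$ almost everywhere, and \eqref{eq:ends} still holds. The function $D$ has exactly the prescribed signs on $[\half,\qh]$. In particular, $D(\qh)\ge0$.

\emph{Step 3: the two tails.} On $(0,\half)$, choose a positive density with mass $G(\half)$ under which $y$ has mean $\half+D(\half)/G(\half)$. This is possible by \eqref{eq:ends}. Then $V(\half)=-D(\half)$, so $\Delta=D$ on $[\half,\qh]$ by \eqref{eq:ode}. Moreover,
\[
\int_0^{\qh}(\pi-y)\dd G=V(\qh)-(\qh-\pi)G(\qh)=D(\qh)-2D(\half)-(\qh-\pi)G(\qh)>0 .
\]
On $(\qh,1)$, place a constant density $\tau\in(0,G(\qh))$, so small that $B=\int_0^1(\pi-y)\dd G$ is still positive. Then add a mass $K$, spread uniformly over $(1-\xi,1)$, to make this integral zero. As $\xi\to0$, the required mass tends to $B/(1-\pi)$. For $q>\qh$, \eqref{eq:incr} gives
\[
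\Delta(q)\ \ge\ (q-\qh)\bigl(G(\qh)-\tau\bigr)-K\xi\,\mathbf 1\{q>1-\xi\}.
\]
For small $\xi$ this is positive on all of $(\qh,1]$. After normalization, Lemma~\ref{lem:rep} gives an admissible structure with pattern $(P,N)$.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose $\beta>1$.
\begin{enumerate}
\item Numbers $\half\le\ql\le\qh<1$ are the thresholds of some admissible structure if and only if
\[
(\qh-\pi)\left(1+\frac{\qh-\ql}{w(\qh)}\right)<2\ql-1 .
\]
\item If an admissible structure has $A_H\le A_L$, then every gatekeeper with $q\ge\pi$ helps. Every pattern with $\qh<\pi$ is attainable.
\item For every prior and every $n$, some admissible structure with polynomial densities makes $\Delta$ change sign at least $n$ times.
\end{enumerate}
\end{corollary}

\begin{proof}
For part 1, sufficiency follows by taking $N=[\half,\ql)$ and $P=(\ql,\qh)\cup(\qh,1]$. For necessity, the condition is equivalent to \eqref{eq:main} if $\ql=\half$ or $\qh\le\pi$. Otherwise, use \eqref{eq:twozeros} with $a=\ql$ and $b=\qh$ in place of \eqref{eq:growth} in \eqref{eq:chain}. Part 2 follows from \eqref{eq:main}, because $A_H\le A_L$ is equivalent to $\ql=\half$.

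For part 3, fix $q_0\in(\max\{\half,1-\pi\},1)$, so that $q_0-\pi<2q_0-1$. By \eqref{eq:Mbound}, every pattern whose thresholds are both close enough to $q_0$ satisfies \eqref{eq:main}. Choose one with $n$ alternations. These are witnessed by finitely many strict inequalities, which survive the approximation in Lemma~\ref{lem:smooth}.
\end{proof}

\section{The Gatekeeper Effect with Additional Information}\label{sec:more}

\subsection{Known Hiring Rates}

The hypotheses of Koren's theorem use only the hiring rates $A_H$ and $A_L$. We now find everything that these two numbers imply about the effect of a given gatekeeper. They determine
\[
O_H=\mu-A_H,\qquad O_L=(1-\mu)\varphi-A_L,
\]
the masses of candidates of each type who opt out although they would pass the test. For $q\in(\half,1)$, let $\Gamma_0=qA_L-(1-q)A_H$ be the effect on the existing pool. With $u^+=\max\{u,0\}$, define
\begin{align*}
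\Gamma_1&=\Gamma_0+\bigl(q-\beta(1-q)\bigr)\frac{\bigl(\beta qO_H-(1-q)O_L\bigr)^+}{\beta(2q-1)},\\
\Gamma_2&=\Gamma_0+\bigl(q-\beta(1-q)\bigr)O_H,\\
\Gamma_3&=\Gamma_0+\max\bigl\{(1-\beta)qO_H,\ qO_H-(1-q)O_L\bigr\}.
\end{align*}

\begin{theorem}\label{thm:bounds}
Fix $q\in(\half,1)$ and the hiring rates $A_H,A_L$ of some admissible structure. Over all admissible structures with these rates, the values of $\theta(q)-\hat\theta$ form exactly the open interval
\[
\bigl(\min\{\Gamma_1,\Gamma_3\},\ \max\{\Gamma_1,\Gamma_2\}\bigr).
\]
If $\beta\le1$, the gatekeeper helps for all these structures if and only if $\Gamma_1\ge0$. If $\beta\ge1$, it does so if and only if
\begin{equation}\label{eq:safe}
q\ \ge\ \min\left\{\frac{A_H+O_L}{m},\ \frac{A_H}{\bigl(A_H+A_L-(\beta-1)O_H\bigr)^+}\right\},
\end{equation}
where a zero denominator gives $+\infty$.
\end{theorem}

\begin{proof}
Let $n_H$ and $n_L$ be the masses that the two measures in \eqref{eq:split} assign to the new applicants, those with $e\in(\half,q)$. Then
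\begin{equation}\label{eq:new}
\theta(q)-\hat\theta=\Gamma_0+qn_H-(1-q)n_L .
\end{equation}
Put $\lambda=\beta q/(1-q)$. The ratio $y/(1-y)$ ranges over $(\beta,\lambda)$ on $(\half,q)$, and over $(\lambda,\infty)$ on $(q,1)$. Therefore
\[
\beta n_H<n_L<\lambda n_H,\qquad n_H<O_H,\qquad O_L-n_L>\lambda(O_H-n_H).
\]
Conversely, every solution of these inequalities occurs. Keep $G$ unchanged on $(0,\half)$, and choose positive densities on $(\half,q)$ and $(q,1)$ with the required masses and means of $y$.

The solutions form the open triangle with vertices
\[
(n_0,\beta n_0),\qquad (O_H,\beta O_H),\qquad \bigl(O_H,\min\{\lambda O_H,O_L\}\bigr),
\]
where $n_0=(\lambda O_H-O_L)^+/(\lambda-\beta)$. The triangle is nondegenerate because $O_L>\beta O_H>0$. The nonconstant affine function \eqref{eq:new} takes the values $\Gamma_1,\Gamma_2,\Gamma_3$ at these vertices. Its range is therefore the open interval between the least and the greatest of them.

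We have $\Gamma_3<\Gamma_2$ and $\Gamma_3-\Gamma_1=(1-\beta)q(O_H-n_0)$. So the lower endpoint is $\Gamma_1$ when $\beta\le1$ and $\Gamma_3$ when $\beta\ge1$. Finally, $\Gamma_3$ is the maximum of two affine functions of $q$, and solving $\Gamma_3\ge0$ gives \eqref{eq:safe}.
\end{proof}

\subsection{Regular Signals}

Repeated reversals require candidates to enter in waves. A standard shape restriction rules this out.

\begin{definition}
A structure is \emph{regular} if, in state $L$, the log-likelihood ratio $z=\log\frac{p}{1-p}$ has a continuous positive density $\rho$ on $\mathbb R$ whose hazard rate $h(z)=\rho(z)/\int_z^\infty\rho$ is nondecreasing. It is \emph{log-concave} if $\rho$ is positive on $\mathbb R$ and $\log\rho$ is concave.
\end{definition}

A log-concave density has a nondecreasing hazard rate \citep{Bagnoli}, so log-concave structures are regular. Gaussian signals with a state-dependent mean and a common variance are an example.

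\begin{theorem}\label{thm:regular}
Consider a regular structure.
\begin{enumerate}
\item If $A_H>A_L$, then $\theta$ is strictly increasing on $[\half,1]$. There is a single cutoff $q^*\in(\half,1)$ below which gatekeepers harm and above which they help.
\item If $A_H\le A_L$, then $\{q:\Delta(q)\le0\}$ is empty or is a closed interval contained in $[\half,\pi)$.
\end{enumerate}
\end{theorem}

To prove this, let $R_\omega(r)=\Pr\bigl(\frac{p}{1-p}\ge r\mid\omega\bigr)$. For $\kappa>0$, put
\[
W_\kappa(r)=R_H(r)-\kappa rR_L(r).
\]
With $z=\log r$, we have $R_H'(r)=rR_L'(r)=-\rho(z)$. Hence
\begin{equation}\label{eq:W}
W_\kappa'(r)=(\kappa-1)\rho(z)-\kappa R_L(r)=-R_L(r)\bigl(\kappa-(\kappa-1)h(z)\bigr).
\end{equation}

\begin{lemma}\label{lem:W}
For a regular structure and $\kappa>1$, there is $r_*\in(0,\infty]$ such that $W'_\kappa$ is strictly increasing on $(0,r_*)$, and $W_\kappa\le0\le W_\kappa'$ on $[r_*,\infty)$.
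\end{lemma}

\begin{proof}
The factor $\kappa-(\kappa-1)h(\log r)$ is continuous and nonincreasing. Let $(0,r_*)$ be the set on which it is positive. On this set, $-W_\kappa'$ is the product of that factor and the positive, strictly decreasing function $R_L$. So $W_\kappa'$ is strictly increasing there.

For $r\ge r_*$, \eqref{eq:W} gives $W_\kappa'\ge0$. As $r\to\infty$ we have $0\le rR_L(r)\le R_H(r)\to0$, so $W_\kappa(r)\to0$. Hence $W_\kappa\le0$ for $r\ge r_*$. Since $W_\kappa(0+)=1$, it follows that $r_*>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
If $\beta\le1$, Theorem~\ref{thm:main} gives $A_H>A_L$ and the conclusion of part 1. Let $\beta>1$, and write $W=W_\beta$ and $r=t(1-q)/q$. For $0<q<1$, \eqref{eq:split} gives $mV(q)=\mu qW(r)$. Thus
\[
\frac m\mu V'(q)=W(r)-(t+r)W'(r).
\]
By Lemma~\ref{lem:W}, this is nonpositive when $r\ge r_*$. When $r<r_*$, its differential is $-(t+r)\dd W'(r)$. Since $r$ decreases in $q$, the function $V'$ is strictly increasing on that range. Hence there is $q_m$ such that $V$ is nonincreasing on $[0,q_m]$ and strictly increasing on $[q_m,1]$.

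If $A_H>A_L$, then $V(\half)>0=V(0)$, so $q_m<\half$. Since $\Delta(\half)<0<\Delta(1)$, part 1 follows. In every case the sublevel sets of $V$ are closed intervals or empty. Part 2 follows from this and Corollary~\ref{cor:main}.
\end{proof}

\section{Strategic Gatekeeping}\label{sec:strategic}

Koren also considers a gatekeeper that gains $1$ from a good hire and loses $d>0$ from a bad one. Its quality $q\in(\half,1)$ is fixed. It announces a probability $\sigma$ of waiving the screen, and the candidate responds to this announcement. Thus
\[
a_H=q+\sigma(1-q),\qquad a_L=1-q+\sigma q .
\]
The threshold $r(\sigma)=ta_L/a_H$ in \eqref{eq:apply} increases strictly from $t(1-q)/q$ to $t$. Put $\kappa=d\varphi/c$ and $k=\kappa t$. The gatekeeper's payoff is
\[
U(\sigma)=\mu\bigl(a_HR_H(r(\sigma))-ka_LR_L(r(\sigma))\bigr)=\mu a_HW_\kappa(r(\sigma)).
\]
Koren's standing assumption is that, against the pool that applies when $\sigma=0$, approval is profitable after a good signal and unprofitable after a bad one:
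\begin{equation}\label{eq:standing}
qR_H-k(1-q)R_L\ >\ 0\ >\ (1-q)R_H-kqR_L\qquad\text{at } r=r(0).
\end{equation}

He conjectures that for smooth, Lipschitz continuous distributions the best choice is $\sigma=0$ or $\sigma=1$, and notes that a proof will need more structure. We show that smoothness suffices only when the two players weigh errors identically, and that log-concavity always suffices.

\begin{theorem}\label{thm:strategic}
Fix $\varphi,\alpha,\gamma$ and $d$.
\begin{enumerate}
\item For every $\mu$, $q$ and log-concave structure satisfying \eqref{eq:standing}, every maximizer of $U$ lies in $\{0,1\}$.
\item If $\kappa=1$, then for every $\mu$, $q$ and structure, some maximizer lies in $\{0,1\}$.
\item If $\kappa\ne1$, there are $\mu$, $q$ and an admissible structure with polynomial densities that satisfy \eqref{eq:standing} and for which neither $0$ nor $1$ is a maximizer.
\end{enumerate}
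\end{theorem}

The reason for part 3 is that a small change in $\sigma$ can move a whole cluster of candidates. When $\kappa>1$, a rare waiver drives away a cluster that the gatekeeper does not want. When $\kappa<1$, rare screening attracts a cluster that it does want.

\begin{proof}
\emph{Part 1.} Write $W=W_\kappa$ and $r=r(\sigma)$. Differentiation gives
\[
U'/\mu=(1-q)W(r)+\bigl(tq-(1-q)r\bigr)W'(r),
\]
and therefore
\[
\dd U'=\mu\bigl(tq-(1-q)r\bigr)\dd W'(r).
\]
The factor $tq-(1-q)r$ is positive because $r\le t$. So $U'$ and $W'$ move in the same direction.

Let $\kappa>1$, and suppose that $\sigma$ is an interior maximizer. By \eqref{eq:standing}, $U(\sigma)\ge U(0)>0$. Hence $W(r)>0$, and $r<r_*$ by Lemma~\ref{lem:W}. But then $U$ is strictly convex near $\sigma$, a contradiction.

Let $\kappa\le1$. The density $\rho$ is locally Lipschitz. By \eqref{eq:W}, almost everywhere,
\[
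\frac{\mathrm{d}W'}{\mathrm{d}z}=\rho\cdot\Bigl(\kappa-(1-\kappa)\frac{\rho'}{\rho}\Bigr).
\]
The second factor is nondecreasing, by log-concavity. So $U'$ is first nonincreasing and then nondecreasing, where either phase may be absent. Also, by \eqref{eq:W} and \eqref{eq:standing},
\[
U'(0)/\mu=(1-q)R_H-kqR_L-(1-\kappa)\bigl(tq-(1-q)r\bigr)\rho(\log r)<0 .
\]
It follows that if $U'(\sigma)=0$, then $U'\le0$ on $[0,\sigma]$ and $U(\sigma)<U(0)$. No interior point is a maximizer.

\emph{Part 2.} Let $\nu$ be the law of $\ell=p/(1-p)$ in state $L$. It can be any distribution on $(0,\infty)$ with mean one, and
\[
U(\sigma)/\mu=\int_{\ell\ge r(\sigma)}(a_H\ell-ka_L)\dd\nu(\ell).
\]
When $k=t$ this equals $\int(a_H\ell-ta_L)^+\dd\nu$, which is convex in $\sigma$.

\emph{Part 3.} Choose $\mu$ so that $t=\half$. Then choose $q$ so close to $1$ that
\[
\frac{1-q}{q}<k<\frac{q}{1-q}.
\]
In both constructions below, all values of $\ell$ exceed $r(0)$. So everyone applies at $\sigma=0$, condition \eqref{eq:standing} holds, and $U(0)/\mu=q-k(1-q)$. Note that at $\ell=r(\sigma)$ the integrand above equals $a_L(t-k)$.

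Suppose $k>t$. Let $\nu$ put mass $\varepsilon$ on $r(\eta)$, and the rest on the single value above $1$ that makes the mean one. Then $U(1)/\mu\le1-k+\varepsilon k$. Since $kq>1-q$, we can fix $\varepsilon$ so small that this is less than $U(0)/\mu$. As $\eta\to0$,
\[
U(2\eta)-U(0)\to\mu\varepsilon(1-q)(k-t)>0 .
\]
So $U(2\eta)>U(0)>U(1)$ for small $\eta$.

Suppose $k<t$. Let $\nu$ put mass $1-\varepsilon-\eta$ on $r(\eta)$, mass $\varepsilon$ on $r(1-\eta)$, and mass $\eta$ on the value above $1$ that makes the mean one. As $\eta\to0$,
\[
U(1)/\mu\to1-\varepsilon t-(1-\varepsilon)r(0),\qquad U(1-2\eta)-U(1)\to\mu\varepsilon(t-k)>0 .
\]
Since $r(0)=(1-q)/(2q)<1-q$, we can fix $\varepsilon$ so small that the first limit exceeds $q$. So $U(1-2\eta)>U(1)>U(0)$ for small $\eta$.

In each case we used finitely many strict inequalities, at thresholds that are not atoms. By Lemma~\ref{lem:smooth}, they also hold for an admissible structure with polynomial densities.
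\end{proof}

\section{Two Examples}\label{sec:example}

\subsection{A Coin Toss Helps and a Better Gatekeeper Harms}

Take Koren's example, $F_H(x)=x^2$ and $F_L(x)=1-(1-x)^2$, with his parameters $\gamma=0.4$, $\varphi=0.6$ and $\alpha=0.5$. Here $\rho(z)=2\exp(z)/(1+\exp(z))^3$ is log-concave, $\beta=3.6$, and
\[
W_\beta(r)=\frac{1-1.6\,r}{(1+r)^2},\qquad
\theta(q)-\hat\theta=\mu\Bigl(qW_\beta\bigl(t\tfrac{1-q}{q}\bigr)-W_\beta(t)\Bigr).
\]
Let $\mu=1/61$, so that $t=10$ and $\pi=36/37$. Then
\[
\theta(\half)-\hat\theta=\frac{15}{242}\,\mu>0,\qquad
\theta(\tfrac34)-\hat\theta=\Bigl(\frac{15}{121}-\frac{9}{52}\Bigr)\mu<0 .
\]
By Corollary~\ref{cor:main}, every $q\ge36/37$ helps again. Thus both reversals allowed by Theorem~\ref{thm:regular} occur. The example also shows that the third part of Koren's theorem, which he proves for $q$ near $\half$, does not extend to all $q$.

\subsection{An Optimal Random Waiver}

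Let $\mu=\half$, $q=\varphi=\tfrac34$, $\gamma=\tfrac45$ and $\alpha=d=1$. Since $d=1$, the payoff $U$ is correctness minus $1-\mu$. Let $\Lambda$ put mass $\tfrac15$ on $p=\tfrac1{10}$ and mass $\tfrac45$ on $p=\tfrac35$. The low type has likelihood ratio $\tfrac19$, which lies between $r(0)=\tfrac1{12}$ and $r(\tfrac15)=\tfrac18$. Condition \eqref{eq:standing} holds, and
\[
U(0)=0.28125,\qquad U(\tfrac15)=0.288,\qquad U(1)=0.24 .
\]
Waiving the screen one time in five beats both pure policies. By Lemma~\ref{lem:smooth}, the same is true for nearby structures with polynomial densities.

\section{Conclusion}\label{sec:conc}

Whether a minimum standard of accuracy is a sound rule for adopting a gatekeeper depends on the cost of the test. If $\gamma\ge\varphi(1+\alpha)/(1+\varphi)$, the helpful gatekeepers are always those above a cutoff. For a cheaper test, inequality \eqref{eq:main} is the only restriction that the model places on which gatekeepers help. Smoothness of the candidate's signal neither bounds the number of reversals nor makes a pure policy optimal. Log-concavity does both.

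\subsection{Technical Choices and Limitations}

Correctness gives the two errors equal weight. If a bad hire has weight $d$, replace $\varphi$ by $d\varphi$ in $\beta$, $m$, $\pi$, $A_L$ and $O_L$, keep $c$ unchanged, and define $G$ by \eqref{eq:split} with the same replacement. The proofs of Theorems~\ref{thm:main}--\ref{thm:regular} then apply to the weighted objective.

We kept Koren's symmetric binary gatekeeper and a single candidate, and we do not treat his model of competing candidates. Theorem~\ref{thm:bounds} is exact at each $q$ separately. It does not claim that one structure approaches its bounds at all qualities at once. The shape conditions in Theorems~\ref{thm:regular} and~\ref{thm:strategic} are sufficient, and we do not claim that they are necessary.

\subsection*{Managerial Implications}

When the test is cheap for candidates, a successful trial of one screening tool does not show that a more accurate tool will also beat no screening. Inequality \eqref{eq:safe} supplies a standard that is safe in this case. Its first term has a simple meaning. Among the candidates who would pass the test, it is the share whose own decision to apply or to opt out matches their fit. A gatekeeper that is at least this accurate raises correctness, however the candidates' private information is distributed.

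\begin{thebibliography}{99}

\bibitem[Adda and Ottaviani(2024)]{Adda}
J.~Adda and M.~Ottaviani. Grantmaking, grading on a curve, and the paradox of relative evaluation in nonmarkets. \emph{Quarterly Journal of Economics}, 139(2), 2024.

\bibitem[Alonso(2014)]{Alonso}
R.~Alonso. Recruitment and selection in organizations. Working paper, USC Marshall School of Business, 2014.

\bibitem[Bagnoli and Bergstrom(2005)]{Bagnoli}
M.~Bagnoli and T.~Bergstrom. Log-concave probability and its applications. \emph{Economic Theory}, 26(2):445--469, 2005.

\bibitem[Durrmeyer(1967)]{Durrmeyer}
J.-L.~Durrmeyer. \emph{Une formule d'inversion de la transform\'ee de Laplace: applications \`a la th\'eorie des moments}. Th\`ese de 3e cycle, Universit\'e de Paris, 1967.

\bibitem[Feng et~al.(2023)]{Feng}
F.~Z.~Feng, W.~Wang, Y.~Wu, and G.~Zhang. Ignorance is bliss: The screening effect of (noisy) information. arXiv:2302.11128, 2023.

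\bibitem[Horowitz et~al.(2024)]{Horowitz}
G.~Horowitz, Y.~Sommer, M.~Koren, and N.~Rosenfeld. Classification under strategic self-selection. In \emph{Proceedings of the 41st International Conference on Machine Learning}, PMLR 235, 2024.

\bibitem[Kamenica and Gentzkow(2011)]{Kamenica}
E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 101(6):2590--2615, 2011.

\bibitem[Koren(2023)]{Koren}
M.~Koren. The gatekeeper effect: The implications of pre-screening, self-selection, and bias for hiring processes. arXiv:2312.17167, 2023. Journal version: \emph{Management Science}, 72(1):426--441, 2026.

\bibitem[Lagziel and Lehrer(2019)]{Lagziel}
D.~Lagziel and E.~Lehrer. A bias of screening. \emph{American Economic Review: Insights}, 1(3):343--356, 2019.

\bibitem[Roesler and Szentes(2017)]{Roesler}
A.-K.~Roesler and B.~Szentes. Buyer-optimal learning and monopoly pricing. \emph{American Economic Review}, 107(7):2072--2080, 2017.

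\bibitem[Si and Zhou(2026)]{Si}
S.~Si and Y.~Zhou. Pitfall of precision in noisy signaling. arXiv:2605.13039, 2026.

\bibitem[Smith and S{\o}rensen(2000)]{Smith}
L.~Smith and P.~S{\o}rensen. Pathological outcomes of observational learning. \emph{Econometrica}, 68(2):371--398, 2000.

\end{thebibliography}
\end{document}
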